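# Small injective projections in uncountably many directions: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coen, Gillman, Keleti, King and Zhu constructed, for each countable set of lines in $\mathbb R^d$ and each $t\in[0,1]$, a compact set of dimension $d-1+t$ whose projections to these lines are injective and $t$-dimensional. We replace "countable" by "of σ-finite Hausdorff measure in the gauge $1/\log\log(1/r)$", and prove that this gauge is optimal for every $t<1$. For $t=1$ the gauge $1/\log(1/r)$ suffices. The same compact set maximizes, for all $u$ at once, the dimension of the set of lines onto which it projects injectively with dimension at most $u$. Optimality follows from a new sharp integral test for exceptional sets of projections.

## 1. Introduction

Fix $d\ge2$. Let $\mathbb P$ be the space of lines through the origin in $\mathbb R^d$, with the metric $\rho(\ell,\ell')=\sin\angle(\ell,\ell')$, and let $\pi_\ell$ be the orthogonal projection to $\ell$. We write $\dim$ for Hausdorff dimension and $\underline{\dim}_B$ for lower box dimension. Logarithms are to base 2, and balls are closed unless stated otherwise. A *gauge* is a nondecreasing function $h:(0,1]\to(0,\infty)$ with $h(0+)=0$, and $\mathcal H^h$ is the associated Hausdorff measure.

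Since $A\subset\pi_\ell A+\ell^\perp$, we always have
$$\dim\pi_\ell A\ge\dim A-(d-1).\tag{1}$$
For $t\in[0,1]$, call $L\subset\mathbb P$ **$t$-admissible** if there is a compact $\Gamma\subset[0,1]^d$ with $\dim\Gamma=d-1+t$ such that, for every $\ell\in L$, the map $\pi_\ell|_\Gamma$ is injective and $\dim\pi_\ell\Gamma=t$.

### Previous results

The main theorem of Coen, Gillman, Keleti, King and Zhu [1] says that every countable set is $t$-admissible. It also provides the options (O1) and (O2) stated in Theorem A below. A version without injectivity is in [2].

Recently Bell, Fleissner-Kates and Keleti [3] obtained small injective projections for Baire-typical sets, and Greenberg and Turetsky [4] gave an effective construction of zero-dimensional projections. Both results concern countably many prescribed directions. For $d=2$ and $t=0$, Orponen [5] obtained zero-dimensional projections in a dense $G_\delta$ set of directions. That set is produced by the construction, and injectivity is not asserted.

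Two upper bounds are known for a Borel set $A$ of dimension $d-1+t$, where $t\in[0,1]$:
$$\dim\{\ell:\dim\pi_\ell A\le u\}\le\max\{0,2u-1-t\}\qquad(t\le u<1),\tag{2}$$
$$\dim\{\ell:\pi_\ell|_A\text{ is injective}\}\le1-t.\tag{3}$$

In the plane, (2) is due to Ren and Wang [9], following Oberlin [6], Bourgain [7] and Orponen–Shmerkin [8]. In $\mathbb R^d$, Cholak, Csörnyei, N. Lutz, P. Lutz, Mayordomo and Stull [10] proved that $\dim\{\ell:\dim\pi_\ell A<\sigma\}\le\max\{0,2\sigma-1-t\}$ for $t<\sigma\le1$. Letting $\sigma\downarrow u$ gives (2). Sharpness without injectivity comes from lattice examples going back to Kaufman and Mattila [11].

Bound (3) follows from Orponen's slicing theorem ([12]; see [13, Chapter 6] for $\mathbb R^d$). It says that if $\sigma>1$ and $A'$ is compact with $0<\mathcal H^\sigma(A')<\infty$, then $\pi_\ell|_{A'}$ has fibres of dimension $\sigma-1$ for all $\ell$ outside a set of dimension at most $d-\sigma$. Apply this to subsets of $A$ and let $\sigma\uparrow\dim A$. If $\dim A=1$, then (3) is trivial.

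For admissible sets, these bounds say only that $\dim L=0$. We locate the threshold between "countable" and "zero-dimensional".

### New results

Let $\Lambda(r)$ be $\log\log(1/r)$ or $\log(1/r)$, for $r\le1/4$. Call $L\subset\mathbb P$ **$\Lambda$-thin** if there are balls $B(\ell_k,r_k)$ with
$$\Lambda(r_k)/k\to\infty$$
such that every $\ell\in L$ belongs to infinitely many of them. This is a variant of the notion of a microscopic set.

**Theorem A.** *Let $t\in[0,1]$ and $s=d-1+t$. Put $\Lambda(r)=\log\log(1/r)$ if $t<1$, and $\Lambda(r)=\log(1/r)$ if $t=1$. Let $L\subset\mathbb P$ have σ-finite $\mathcal H^{1/\Lambda}$ measure or, more generally, be $\Lambda$-thin. Then there is a compact $\Gamma\subset[0,1]^d$ with $\dim\Gamma=s$ such that:*

*(a) For every $\ell\in L$, the map $\pi_\ell|_\Gamma$ is injective and $\dim\pi_\ell\Gamma=\underline{\dim}_B\,\pi_\ell\Gamma=t$.*

*(b) For every $u\in[t,1]$,*
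$$\dim\{\ell:\pi_\ell|_\Gamma\text{ is injective and }\dim\pi_\ell\Gamma\le u\}=\max\{0,2u-1-t\}.$$

*In addition, any one of the following can be required.*

- *(O1) If $t<1$: $\Gamma$ has positive $s$-capacity and $\mathcal H^s(\Gamma)=\infty$.*
- *(O2) If $t>0$: $\mathcal H^t(\pi_\ell\Gamma)=0$ for every $\ell\in L$.*
- *(O3) If $t<1$: $0<\mathcal H^s(\Gamma)<\infty$.*

This contains the main theorem of [1]. By (2) and (3), the value in (b) is the largest possible for every $u$.

To state the optimality results, put
$$I(h)=\int_0^{1/4}\frac{h(r)}{r\log(1/r)}\,dr.$$
Let $\ell(\theta)$ be the line spanned by $(1,\theta,0,\dots,0)$. For an infinite set $S=\{q_1<q_2<\cdots\}$ of positive integers, define the compact set of lines
$$L_S=\Big\{\ell(\theta):\theta=\sum_j\varepsilon_j2^{-q_j},\ \varepsilon_j\in\{0,1\}\Big\}.$$

**Theorem B.** *Let $0\le t<1$ and let $h$ be a gauge.*

1. *Every $\mathcal H^h$-null set is $t$-admissible if and only if $\liminf_{r\to0}h(r)\log\log(1/r)>0$.*
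2. *Suppose $h(r)/r$ is nonincreasing. Some $t$-admissible set has positive $\mathcal H^h$ measure if and only if $I(h)=\infty$.*
3. *$L_S$ is $t$-admissible if and only if $\sum_j2^{-j}\log q_j=\infty$.*
4. *A finite Borel measure on $\mathbb P$ is carried by a $t$-admissible set if and only if it is carried by a $\log\log$-thin set.*
5. *For σ-compact $L$, a compact set of dimension $d-1+t$ satisfying Theorem A(a) exists if and only if $L$ is $\log\log$-thin.*

For example, $q_j=2^{2^j}$ gives an admissible Cantor set of lines, while $q_j=2^{\lfloor1.9^j\rfloor}$ does not.

The obstruction has nothing to do with injectivity. It comes from the following projection theorem.

**Theorem C.** *Let $A\subset\mathbb R^d$ be Borel with $\dim A=d-1+t$, where $-1<t\le1$, and let $0\le u<(1+t)/2$. If $I(h)<\infty$, then*
$$\mathcal H^h\{\ell:\dim\pi_\ell A\le u\}=0.$$

In the plane the hypothesis is $u<\frac12\dim A$. This exceptional set was known to have dimension zero [6, 7]. Theorem C shows that it is null even for the gauge $(\log\log(1/r))^{-1-\varepsilon}$. By Theorem B(2), the integral test is sharp for $0\le t\le u<(1+t)/2$.

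The endpoint $t=1$ has a different test.

**Theorem D.** *Let $h$ be a gauge with $h(r)/r$ nonincreasing. Some $1$-admissible set has positive $\mathcal H^h$ measure if and only if $\liminf_{r\to0}\log h(r)/\log r=0$.*

Two questions are not settled here. For $t<1$, we prove that thinness is necessary only in the senses of Theorem B(4) and B(5). For $t=1$, we do not determine whether the gauge $1/\log(1/r)$ is optimal in the sense of Theorem B(1).

Apart from textbook facts such as Frostman's lemma, the only outside results used are (2) and (3). They enter only in the upper bounds of Theorems A(b) and D.

## 2. Preliminaries

### Thin sets

Fix either choice of $\Lambda$. For a countable family $\mathcal B$ of balls of radii at most $1/4$, with repetitions allowed, let $N_{\mathcal B}(x)$ be the number of members whose radius $r$ satisfies $\Lambda(r)\le x$.

Ordering the balls by decreasing radius shows that $L$ is thin exactly when some family with $N_{\mathcal B}(x)=o(x)$ covers each point of $L$ infinitely often. Call $\mathcal B$ **$\varepsilon$-sparse** if $N_{\mathcal B}(x)\le\varepsilon x$ for all $x>0$.

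**Lemma 1.**

*(a) If $\mathcal B_j$ is finite and $2^{-j}$-sparse for each $j$, then the set of points covered by infinitely many $\mathcal B_j$ is thin.*

*(b) A countable union of thin sets is thin.*

*(c) Every set of σ-finite $\mathcal H^{1/\Lambda}$ measure is thin.*

*Proof.* If each $\mathcal B_j$ is $2^{-j}$-sparse and $N_{\mathcal B_j}(x)=o(x)$, then $\sum_jN_{\mathcal B_j}(x)=o(x)$ by dominated convergence. This proves (a). It also proves (b), because a family with counting function $o(x)$ becomes $2^{-j}$-sparse after finitely many balls are deleted.

For (c), first suppose that $L$ is null. Then some family with $\sum1/\Lambda(r)<\infty$ covers each point of $L$ infinitely often. By dominated convergence, $N_{\mathcal B}(x)/x=\sum_{\Lambda(r)\le x}1/x\to0$, so $L$ is thin.

By (b) and Borel regularity, it remains to treat a Borel set $L$ of finite measure. Let $\nu=\mathcal H^{1/\Lambda}|_L$ and $M=\nu(L)+1$. Fix $\varepsilon>0$ and put $J=\lceil4M/\varepsilon\rceil$.

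Suppose that a finite $\varepsilon$-sparse family $\mathcal B$ leaves $L'\subset L$ uncovered. Take $X\ge\max\{4,2\#\mathcal B\}/\varepsilon$, and cover $L'$ by balls with $\Lambda(r)\ge X$ and $\sum1/\Lambda(r)\le M$. This cover has counting function at most $Mx$. Order its balls by decreasing radius and distribute them cyclically into $J$ families. The counting function of each family vanishes for $x<X$, and is at most $Mx/J+1\le\varepsilon x/2$ for $x\ge X$.

One of these families has a finite subfamily covering a part of $L'$ of measure at least $\nu(L')/(2J)$. Adding this subfamily to $\mathcal B$ preserves $\varepsilon$-sparseness, since $\#\mathcal B\le\varepsilon X/2$.

Starting from the empty family and iterating, we obtain a finite $\varepsilon$-sparse family that leaves measure less than $\varepsilon$ uncovered. Take $\varepsilon=2^{-j}$. By (a) and the Borel–Cantelli lemma, $L$ is the union of a thin set and a null set. Hence $L$ is thin. ∎

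### The sets $L_S$

For $\theta,\theta'\in[0,1]$ we have
$$\tfrac12|\theta-\theta'|\le\rho(\ell(\theta),\ell(\theta'))\le|\theta-\theta'|.$$
Put $F_S(n)=\#(S\cap[1,n])$. Fixing the first $F_S(n)$ digits $\varepsilon_j$ divides $L_S$ into $2^{F_S(n)}$ *cylinders* of diameter at most $2^{-n}$. The measure obtained from independent fair digits gives mass $O(2^{-F_S(n)})$ to each ball of radius $2^{1-n}$. The mass distribution principle therefore gives
$$2^{-F_S(n)}\lesssim h(2^{-n})\ \text{ for all }n\quad\Longrightarrow\quad\mathcal H^h(L_S)>0.\tag{4}$$
In particular, $\dim L_S\ge\liminf F_S(n)/n$.

We also record that, for any $a>0$ and $b\in\mathbb R$,
$$I(h)<\infty\iff\sum_nh\big(2^{-2^{an+b}}\big)<\infty.\tag{5}$$
This follows from the substitution $x=\log\log(1/r)$ and the monotonicity of $h$.

## 3. The construction

The construction has two kinds of stages. Slab stages are a dyadic form of the shifted Venetian blinds of [1]. Grid stages combine the shifting idea of [1] with lattices, as in [11] and in Elekes's rectangular grid example in incidence geometry.

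The data are as follows.

- Integers $0=n_0<n_1<\cdots$ with $b_k:=n_k-n_{k-1}\to\infty$.
- A nondecreasing 1-Lipschitz function $f$ on $[0,\infty)$ with $f(0)=0$. Put $m_k=\lfloor f(n_k)\rfloor-\lfloor f(n_{k-1})\rfloor$, so that $0\le m_k\le b_k$.
- For each $k\ge1$, one of two types of stage.
  - At a **slab stage**, $V_k$ consists of one prescribed line, and $p_k=m_k$.
  - At a **grid stage**, an integer $0\le p_k\le m_k/2$ is prescribed. We put $g_k=m_k-2p_k$ and $V_k=\{\ell(\theta):\theta\in2^{-g_k}\mathbb Z\cap[0,1]\}$.

Say that stage $k$ **serves** $\ell$ if $\rho(\ell,V_k)\le2^{-n_k}$.

**Proposition 2.** *Suppose $p_k\to\infty$. There are a compact $\Gamma\subset[0,1]^d$ and a probability measure $\mu$ on $\Gamma$ with the following properties. The implied constants depend only on $d$.*

*(P1) $\mu(B(x,2^{-n}))\lesssim2^{-dn+f(n)}$ for all $x$ and all integers $n\ge0$. For every $k$, the set $\Gamma$ is covered by $O(2^{dn_k-f(n_k)})$ cubes of side $2^{-n_k}$.*

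*(P2) If stage $k$ serves $\ell$, then $\pi_\ell\Gamma$ is covered by $O(2^{n_k-p_k+\sqrt{b_k}})$ intervals of length $2^{-n_k}$.*

*(P3) If infinitely many stages serve $\ell$, then $\pi_\ell|_\Gamma$ is injective.*

*Proof.* **Definition of $\Gamma$.** Starting from $[0,1]^d$, we select closed dyadic cubes of side $\delta_k=2^{-n_k}$ at stage $k$. Put
$$a_k=\min\left\{n_{k-1},\left\lfloor\frac{\min\{p_k,\sqrt{b_k}\}}{2d}\right\rfloor\right\},\qquad M_k=2^{da_k}.$$
Then $a_k\to\infty$ and $M_k\le2^{\sqrt{b_k}}$. Also $8dM_k\le2^{p_k}$ for large $k$.

Number the dyadic subcubes of $[0,1]^d$ of side $2^{-a_k}$ by $0,\dots,M_k-1$. Each cube $Q$ selected at stage $k-1$ lies in exactly one of them. Call its number the *colour* $c(Q)$.

The subcubes of $Q$ of side $\delta_k$ have the form $\delta_k(z+[0,1]^d)$ with $z\in\mathbb Z^d$. At a slab stage, choose a vector $e$ spanning the prescribed line, with $\|e\|_\infty=1$ and some coordinate $e_i=1$. Select the subcubes satisfying
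$$\lfloor e\cdot z\rfloor\equiv8d\,c(Q)\pmod{2^{p_k}}.\tag{6}$$
At a grid stage, select those satisfying
$$z_1\equiv8d\,c(Q)\pmod{2^{p_k}},\qquad z_2\equiv0\pmod{2^{m_k-p_k}}.$$
In the grid case, $\theta z_2\in2^{p_k}\mathbb Z$ for every $\theta\in2^{-g_k}\mathbb Z$. So at either type of stage, each line of $V_k$ is spanned by a vector $e$ with $\|e\|_\infty=1$ for which all selected cubes satisfy (6).

Let $\Gamma_k$ be the union of the cubes selected at stage $k$, and let $\Gamma=\bigcap_k\Gamma_k$.

**Proof of (P1).** At a slab stage, (6) prescribes $z_i$ modulo $2^{m_k}$ once the other coordinates are fixed. At a grid stage, two coordinates are prescribed modulo $2^{p_k}$ and $2^{m_k-p_k}$. In both cases:

- exactly a fraction $2^{-m_k}$ of the subcubes of each $Q$ is selected;
- a dyadic cube of side $2^j\delta_k$, with $0\le j\le b_k$, contains at most $2^{dj-\min\{j,m_k\}}$ selected cubes.

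For grids, the second statement uses $\min\{j,p_k\}+\min\{j,m_k-p_k\}\ge\min\{j,m_k\}$.

Thus $\Gamma_k$ consists of $2^{dn_k-\lfloor f(n_k)\rfloor}$ cubes. For $k'\ge k$, these cubes have equal mass under the normalized Lebesgue measure $\mu_{k'}$ on $\Gamma_{k'}$. If $n=n_k-j$ with $0\le j\le b_k$, then
$$\lfloor f(n_k)\rfloor-\min\{j,m_k\}=\max\{\lfloor f(n_k)\rfloor-j,\ \lfloor f(n_{k-1})\rfloor\}\le f(n).$$
Hence every dyadic cube of side $2^{-n}$ has $\mu_{k'}$-mass at most $2^{-dn+f(n)}$. An open ball of radius $2^{1-n}$ meets $O(1)$ such cubes, so any weak limit point $\mu$ of $(\mu_{k'})$ satisfies (P1).

**Proof of (P2).** Suppose stage $k$ serves $\ell$. Take $e$ as in (6), spanning a line within distance $\delta_k$ of $\ell$, and put $e'=\pi_\ell e$. Then $|e-e'|\le\sqrt d\,\delta_k$ and $|e'|\ge1/2$. For $x$ in a selected cube $\delta_k(z+[0,1]^d)$,
$$\big|\delta_k^{-1}e'\cdot x-\lfloor e\cdot z\rfloor\big|\le d+d+1\le3d.\tag{7}$$
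The integers $\lfloor e\cdot z\rfloor$ have size $O(2^{n_k})$ and lie in at most $M_k$ residue classes modulo $2^{p_k}$. They therefore take $O(M_k2^{n_k-p_k})$ values, and (P2) follows from (7).

**Proof of (P3).** Let $x,y\in\Gamma$ with $\pi_\ell x=\pi_\ell y$, and let $k$ be a large stage serving $\ell$. Choose cubes selected at stage $k$ that contain $x$ and $y$, and let $c,c'$ be the colours of their parents. By (7), the two corresponding integers $\lfloor e\cdot z\rfloor$ differ by at most $6d$.

If $c\ne c'$, then (6) and $8dM_k\le2^{p_k}$ force these integers to differ by at least $8d$. Hence $c=c'$, and so $|x-y|\le\sqrt d\,2^{-a_k}$. This holds for infinitely many $k$, so $x=y$. ∎

## 4. Proof of Theorem A

By Lemma 1(c), we may assume that $L$ is thin. Let $B(\ell_k,r_k)$ be balls as in the definition.

**The scales.** Put $x_k=\log(1/r_k)$ if $t=1$, and $x_k=\frac12\log\log(1/r_k)$ if $t<1$. After changing finitely many radii, we may assume $x_k\ge k$ for all $k$. Define
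$$c_k=\Big\lfloor\inf_{j\ge k}x_j/j\Big\rfloor,\qquad y_0=0,\qquad y_k=c_1+\dots+c_k.$$
The positive integers $c_k$ are nondecreasing and tend to infinity, and $y_k\le kc_k\le x_k$.

If $t=1$, let $n_k=y_k$, and let stage $k$ be a slab stage for $\ell_k$.

If $t<1$, let
$$n_{2k-1}=2^{y_{k-1}+y_k},\qquad n_{2k}=2^{2y_k}\qquad(k\ge1).$$
Let stage $2k$ be a slab stage for $\ell_k$, and let the odd stages be grid stages. In this case $n_k\ge2^k$ and $n_k/n_{k-1}\to\infty$.

In both cases $b_k\to\infty$, and the slab stage for $\ell_k$ serves all of $B(\ell_k,r_k)$. So every $\ell\in L$ is served by infinitely many slab stages.

**The function $f$.** At least one of the three options is available for every $t$. Choose one, and put
$$f(n)=\begin{cases}\max\{0,(1-t)n-\sqrt n\}&\text{for (O1)},\\(1-t)n+\varphi(n)&\text{for (O2)},\\(1-t)n&\text{for (O3)}.\end{cases}$$
Here $\varphi(0)=0$, and $\varphi$ is affine on $[n_{k-1},n_k]$ with increment
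$$\min\{tb_k,\ (1-t)n_{k-1}+2\sqrt{b_k}\}.$$
The second entry of this minimum is $o(b_k)$. Since $t>0$ in (O2), it is the smaller entry for large $k$, and $\varphi(n)=o(n)$.

In all cases $f$ is nondecreasing and 1-Lipschitz, and $f(n)=(1-t)n+o(n)$. If $t<1$, then $m_k=(1-t+o(1))n_k$. In option (O2), which covers $t=1$, we have for large $k$
$$m_k\ge(1-t)n_k+2\sqrt{b_k}-1.\tag{8}$$
Thus $m_k\to\infty$ in every case.

**The grids.** If $t<1$, choose numbers $\lambda_k\in[1/(2k),1/2]$, for odd $k$, that are dense in $[0,1/2]$. Put $p_k=\lfloor\lambda_km_k\rfloor$. Since $n_k\ge2^k$, we have $p_k\to\infty$.

Now let $\Gamma$ and $\mu$ be given by Proposition 2.

**The size of $\Gamma$.** By (P1) and the mass distribution principle, $\dim\Gamma=s$, and in option (O3) also $0<\mathcal H^s(\Gamma)<\infty$. In option (O1),
$$\mu(B(x,2^{-n}))\lesssim2^{-sn-\sqrt n}.$$
This gives $\mathcal H^s(\Gamma)=\infty$. Since $\sum2^{-\sqrt n}<\infty$, it also shows that $\mu$ has finite $s$-energy, so $\Gamma$ has positive $s$-capacity.

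**Part (a) and option (O2).** Let $\ell\in L$. Injectivity follows from (P3). If $t<1$, then (P2) at the slab stages serving $\ell$ gives $\underline{\dim}_B\,\pi_\ell\Gamma\le t$. For $t=1$ this inequality is trivial. Together with (1), it proves (a).

In option (O2), inequality (8) shows that the covers at these stages satisfy
$$\sum|I|^t\lesssim2^{(1-t)n_k-m_k+\sqrt{b_k}}\lesssim2^{-\sqrt{b_k}}\to0.$$
Hence $\mathcal H^t(\pi_\ell\Gamma)=0$.

**Part (b).** The upper bound is (2) or (3). For the lower bound we may assume $\alpha:=2u-1-t>0$. Then $t<1$ and $(1-u)/(1-t)\in[0,1/2)$. Choose odd indices $k_1<k_2<\cdots$ along which $\lambda_k\to(1-u)/(1-t)$. Along these indices,
$$p_k=(1-u+o(1))n_k,\qquad g_k=(\alpha+o(1))n_k.$$
After discarding initial terms and setting $k_0=0$, we have $n_{k_{i-1}}<g_{k_i}\le n_{k_i}$ for all $i\ge1$. Let $S$ be the set of integers in $\bigcup_i(n_{k_{i-1}},g_{k_i}]$.

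The slopes defining $L_S$ have no nonzero digits in the positions $(g_{k_i},n_{k_i}]$. Hence every stage $k_i$ serves every $\ell\in L_S$. By (P2) and (P3), each such $\pi_\ell|_\Gamma$ is injective and $\dim\pi_\ell\Gamma\le u$.

Finally,
$$F_S(n_{k_i})\ge g_{k_i}-n_{k_{i-1}}=(\alpha+o(1))n_{k_i}.$$
Between $n_{k_{i-1}}$ and $n_{k_i}$, the ratio $F_S(n)/n$ is first nondecreasing and then nonincreasing. Therefore $\liminf F_S(n)/n\ge\alpha$, and $\dim L_S\ge\alpha$ by (4). ∎

## 5. Proof of Theorem C

Let $A$ be Borel with $\dim A=d-1+t$, where $-1<t<1$. Suppose that $\tau,v,C$ satisfy
$$-1<\tau<t,\qquad\max\{t,0\}<v<1,\qquad C>1,\qquad\gamma:=1-v-C(v-\tau)>0.\tag{9}$$
By Frostman's lemma, some compact $A_0\subset A$ carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^{d-1+\tau}$. Implied constants in this section may depend on all these data. Put
$$\sigma_n=2^{-C^n},\qquad r_n=\sigma_n^{\gamma/2},$$
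so that
$$\log\log(1/r_n)=n\log C+\log(\gamma/2).\tag{10}$$

An **$(\ell,n)$-set** is a finite union of slabs $\pi_\ell^{-1}(I)$, where the intervals $I\subset\ell$ satisfy $\sigma_{n+1}<|I|\le\sigma_n$ and $\sum|I|^v\le1$.

It is a familiar fact, underlying the threshold $\frac12\dim A$ in [6], that two transverse projections cannot both be very small at the same scale. The next lemma gives this across the whole range of scales from $\sigma_n$ to $\sigma_n^C$, which is the source of the double logarithm.

**Lemma 3.** *If $T$ is an $(\ell,n)$-set and $T'$ is an $(\ell',n)$-set, with $\ell\neq\ell'$, then*
$$\mu(T\cap T')\lesssim r_n^2/\rho(\ell,\ell').$$

*Proof.* Write $\rho=\rho(\ell,\ell')$. Take one slab from each set, and let their widths be $a\le b$. Their intersection with $A_0$ lies in a box with one side $a$, one side $2b/\rho$, and $d-2$ sides of length $O(1)$. This box is covered by $O(\rho^{-1}ba^{1-d})$ balls of radius $a$. Its measure is therefore at most a constant times
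$$\rho^{-1}ba^\tau=\rho^{-1}a^vb^v\cdot b^{1-v}a^{\tau-v}\le\rho^{-1}a^vb^v\,\sigma_n^{\gamma}.$$
Sum over all pairs of slabs. ∎

**Lemma 4.** *For each sufficiently large $n$ there are finitely many balls $B_{n,i}\subset\mathbb P$ of radius $r_n$, and weights $w_{n,i}\ge0$ with $\sum_iw_{n,i}\le1$, such that*
$$\sum_{n,i}w_{n,i}\mathbf 1_{B_{n,i}}(\ell)=\infty\qquad\text{for every }\ell\in E:=\{\ell:\dim\pi_\ell A<v\}.$$

*Proof.* Let $\ell\in E$. Since $\mathcal H^v(\pi_\ell A_0)=0$, there are nondegenerate intervals of length at most $\sigma_1$, with $\sum|I|^v\le1$, that cover each point of $\pi_\ell A_0$ infinitely often. Grouping them by length gives $(\ell,n)$-sets $T_n(\ell)$. Each group is finite, so every point of $A_0$ lies in infinitely many $T_n(\ell)$. Put $\beta_n(\ell)=\mu(T_n(\ell))$. By the Borel–Cantelli lemma,
$$\sum_n\beta_n(\ell)=\infty.\tag{11}$$

Fix $n$ and let $E_n=\{\ell\in E:\beta_n(\ell)\ge n^{-2}\}$. Choose balls $B_{n,i}=B(\ell_{n,i},r_n)$ successively. Each centre $\ell_{n,i}$ is a point of $E_n$ not yet covered, at which $\beta_n$ is at least half its supremum over the uncovered part of $E_n$. The centres are $r_n$-separated, so the process ends after finitely many steps, with $E_n$ covered.

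We claim that $\sum_i\beta_n(\ell_{n,i})\le2$ for large $n$. Otherwise take a minimal subfamily with sum greater than 2. It has at most $2n^2+1$ members. By Lemma 3, the corresponding sets $T_n(\ell_{n,i})$ have pairwise intersections of measure $O(r_n)$. Their union then has measure at least $2-O(n^4r_n)$. This exceeds 1 for large $n$, a contradiction.

Put $w_{n,i}=\beta_n(\ell_{n,i})/2$. If $\ell\in E_n$, the first ball containing $\ell$ has weight at least $\beta_n(\ell)/4$. The series (11) still diverges after the terms with $\beta_n(\ell)<n^{-2}$ are removed. This proves the lemma. ∎

*Proof of Theorem C.* By (1), we may assume $t\le u$, which forces $t<1$. Since $1+t-2u>0$, we can satisfy (9) by taking $\tau<t$ close to $t$, $v>u$ close to $u$, and $C$ close to 1. It suffices to show that the set $E$ of Lemma 4 is $\mathcal H^h$-null. By (5) and (10), $\sum_nh(r_n)<\infty$.

We pass from the weighted cover to an ordinary cover by a standard rounding argument. The map $\ell\mapsto\pi_\ell/\sqrt2$ embeds $\mathbb P$ isometrically in the Euclidean space of $d\times d$ matrices. In that space, cover each $B_{n,i}$ by $O(1)$ half-open dyadic cubes with diameter in $(r_n/2,r_n]$.

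Fix a large $N$. Give a dyadic cube $Q$ the weight $w(Q)$ equal to the sum of those $w_{n,i}$, with $n\ge N$, for which $Q$ was used. Then
$$\sum_Qw(Q)h(\operatorname{diam}Q)\lesssim\sum_{n\ge N}h(r_n),\qquad\sum_{Q\ni\ell}w(Q)=\infty\quad(\ell\in E).$$
Let $W(Q)$ be the total weight of the dyadic cubes strictly containing $Q$. For $y\in(0,1)$, the family
$$\mathcal Q_y=\{Q:W(Q)<y\le W(Q)+w(Q)\}$$
covers $E$ by cubes of diameter at most $r_N$. A given $Q$ belongs to $\mathcal Q_y$ for a set of $y$ of length at most $w(Q)$. Averaging over $y$, we find a cover with
$$\sum_{Q\in\mathcal Q_y}h(\operatorname{diam}Q)\lesssim\sum_{n\ge N}h(r_n).$$
Letting $N\to\infty$ gives $\mathcal H^h(E)=0$. ∎

## 6. Proof of Theorem B

In this section $0\le t<1$, and "thin" means $\log\log$-thin. Since $t<(1+t)/2$, Theorem C gives
$$L\text{ is }t\text{-admissible and }I(h)<\infty\quad\Longrightarrow\quad\mathcal H^h(L)=0.\tag{12}$$

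**Part 3.** Write $F=F_S$. Since $2^{-F(n)}=\sum_{j:\,q_j>n}2^{-j}$, we have
$$\sum_{i\ge0}2^{-F(2^i)}=\sum_j2^{-j}\lceil\log q_j\rceil.\tag{13}$$

Suppose this series converges. Define $h(r)=2^{-F(n)}$ for $2^{-n}\le r<2^{1-n}$. Then $I(h)<\infty$ by (5), and $\mathcal H^h(L_S)>0$ by (4). By (12), $L_S$ is not admissible.

Suppose it diverges. The terms on the left of (13) are nonincreasing, so their sum diverges along every arithmetic progression. Concatenating finite pieces of progressions with growing differences gives indices $1\le i_1<i_2<\cdots$ with
$$i_{k+1}-i_k\to\infty,\qquad\sum_k2^{-D_k}=\infty,\qquad\text{where }D_k=F(2^{i_k}).$$
Lay half-open arcs of lengths $2^{-D_k}$ end to end around $\mathbb R/\mathbb Z$, starting at 0. Since $D_k$ is nondecreasing, every arc is dyadic. Each full turn is thus a finite dyadic partition of $[0,1)$, and corresponds to a cover of $L_S$ by cylinders.

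The $k$-th cylinder fixes $D_k$ digits, so it lies in a ball of radius $2^{-2^{i_k}}$. There are infinitely many turns, and $i_k/k\to\infty$. Hence $L_S$ is thin, and it is admissible by Theorem A.

**Part 2.** Necessity is (12). Conversely, suppose $I(h)=\infty$, and put
$$G(n)=\log\big(h(1)/h(2^{-n})\big).\tag{14}$$
Then $G(0)=0$ and $G(n)\to\infty$. Since $h(r)/r$ is nonincreasing, $0\le G(n+1)-G(n)\le1$. Hence $\lfloor G\rfloor=F_S$ for some infinite $S$, and $2^{-F_S(n)}\asymp h(2^{-n})$. By (4), $\mathcal H^h(L_S)>0$. By (5), (13) and Part 3, $L_S$ is admissible.

**Part 1.** If the lower limit is positive, then every $\mathcal H^h$-null set is null for the gauge $1/\log\log(1/r)$, and Theorem A applies.

If the lower limit is zero, then $\liminf_nh(2^{-n})\log n=0$ by monotonicity. Put $N_0=0$, and choose integers $4\le N_1<N_2<\cdots$ such that
$$h(2^{-N_i})\log N_i\le4^{-i},\qquad J_i:=i+\lceil\log\log N_i\rceil\le N_i-N_{i-1}.$$
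Let $S$ consist of the integers in
$$[1,J_1]\ \cup\ \bigcup_{i\ge1}(N_i,\ N_i+J_{i+1}-J_i].$$
Then $F_S(N_i)=J_i$, and $2^{J_i}h(2^{-N_i})\le2^{1-i}$. Covering by cylinders gives $\mathcal H^h(L_S)=0$. On the other hand,
$$\sum_{j>J_1}2^{-j}\log q_j\le\sum_i2^{-J_i}\sum_{a\ge1}2^{-a}\log(N_i+a)\lesssim\sum_i2^{-J_i}\log N_i\le\sum_i2^{-i}<\infty.$$
By Part 3, $L_S$ is not admissible.

**Parts 4 and 5.** In both parts, sufficiency follows from Theorem A.

For necessity, let $\Gamma$ witness that $L$ is admissible. Fix $j\ge1$, and take $C$ with $\log C=2^{j+1}$. Since $t<1$, we can satisfy (9) by choosing $\tau<t<v$ sufficiently close to $t$. Apply Section 5 to $A=\Gamma$; then $L\subset E$. By (10), there is an $N$ such that every family containing at most one ball of radius $r_n$ for each $n\ge N$, and no other balls, is $2^{-j}$-sparse.

For Part 4, let $\nu$ be a finite Borel measure carried by $L$. Independently for each large $n\ge N$, choose the ball $B_{n,i}$ with probability $w_{n,i}$, and choose no ball with the remaining probability. By Lemma 4 and the second Borel–Cantelli lemma, each $\ell\in L$ is covered almost surely. By Fubini's theorem, some outcome covers $\nu$-almost every line.

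This outcome has a finite subfamily $\mathcal B_j$ that leaves measure at most $2^{-j}$ uncovered, and $\mathcal B_j$ is $2^{-j}$-sparse. Doing this for every $j$, we find that $\nu$-almost every line is covered by all but finitely many $\mathcal B_j$. By Lemma 1(a), $\nu$ is carried by a thin set.

For Part 5, we may assume by Lemma 1(b) that $L$ is compact. Let $L_n$ be the set of $\ell\in L$ for which $\Gamma$ is contained in an $(\ell,n)$-set. For $\ell\in L$ we have $\underline{\dim}_B\,\pi_\ell\Gamma=t<v$. So there are arbitrarily small $\delta$ for which at most $\delta^{-v}$ intervals of length $\delta$ cover $\pi_\ell\Gamma$. Thus every $\ell\in L$ belongs to infinitely many $L_n$.

Lemma 3 gives $\operatorname{diam}L_n\lesssim r_n^2$. For large $n\ge N$, the set $L_n$ therefore lies in a single open ball of radius $r_n$. These balls cover $L$, and compactness yields a finite $2^{-j}$-sparse cover. Since $j$ was arbitrary, $L$ is thin by Lemma 1(a). ∎

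## 7. Proof of Theorem D

If the lower limit is positive, then $h(r)\le r^c$ for some $c>0$ and all small $r$. By (3), every 1-admissible set has dimension zero, and hence is $\mathcal H^h$-null.

Otherwise the function $G$ in (14) satisfies $\liminf G(n)/n=0$. We can therefore choose $n_k$ successively, with $b_k=n_k-n_{k-1}$, so that the integers
$$p_k=k,\qquad g_k=n_{k-1}+\lceil G(n_k)\rceil,\qquad m_k=g_k+2p_k$$
satisfy $m_k\le b_k/k$. Let $f$ be piecewise affine with $f(n_k)=m_1+\dots+m_k$. Then $f$ is nondecreasing and 1-Lipschitz, and $f(n)=o(n)$. Apply Proposition 2 using only grid stages. By (P1), $\dim\Gamma=d$.

Let $S$ be the set of integers in $\bigcup_k(n_{k-1},g_k]$. Every stage serves every line in $L_S$, so $L_S$ is 1-admissible by (P3) and (1).

We have $F_S(n_k)\ge G(n_k)$ for all $k\ge0$. On $[n_{k-1},g_k]$, the function $F_S$ increases by 1 at each step, while $G$ increases by at most 1. On $[g_k,n_k]$ we have $F_S(n)=F_S(n_k)\ge G(n)$. Thus $F_S\ge G$ everywhere, and (4) gives $\mathcal H^h(L_S)>0$. ∎
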